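# A short proof of the boundary-layer expansions for Gaussian-smoothed measures on manifolds with corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p_\sigma$ be the Gaussian smoothing, at scale $\sigma$, of a probability measure with a $C^r$ density on a $C^{r+1}$ manifold with corners. Brosse and Dalalyan obtained two-term expansions of $p_\sigma$, its logarithm, its score, its log-Hessian and the scale derivative of its score, within distance $O(\sigma)$ of a stratum. We give a short proof with the same hypotheses, coefficients and remainder estimates. Differentiation under the integral sign shows that the rescaled density is $C^r$ up to and including $\sigma=0$, and the expansions then follow from Taylor's formula. The argument also gives expansions of every order $n\le r$. It lowers the smoothness needed for two-term expansions of the score, log-Hessian and scale derivative from $r\ge 3,4,4$ to $r\ge2$.

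## 1. Introduction

Let $q$ be a probability measure on an $m$-dimensional manifold with corners $M\subset\mathbb R^d$. Put $k=d-m$ and

$$
g(v)=e^{-|v|^2/2},\qquad p_\sigma(y)=(2\pi\sigma^2)^{-d/2}\int g\Big(\frac{y-z}{\sigma}\Big)\,q(dz).
$$

**Known results.** Brosse and Dalalyan [2, Section 3] proved one- and two-term expansions of

$$
p_\sigma,\quad \log p_\sigma,\quad \nabla\log p_\sigma,\quad \nabla^2\log p_\sigma,\quad \partial_\sigma\nabla\log p_\sigma
$$

near a stratum of any codimension, with uniform bounds on mixed derivatives of the remainders. Theorem 1 below collects their four theorems. Their proof uses 27 lemmas in seven appendices, and I know of no other proof in this generality.

Related results cover other settings. Kernel expansions near a smooth boundary appear in [4, 10]. Asymptotics of the graph Laplacian at edges, corners and other singularities appear in [1, 9]. Chen, Li and Yao [3] expand the density, score and log-Hessian in a fixed tubular neighbourhood of a closed $C^6$ manifold with the uniform measure. Lei, Shi and Yuan [7] expand the Gaussian integral operator on a closed smooth manifold to all orders, with $L^2$ remainders. None of these results contains Theorem 1.

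**What is new.**

1. We derive all of Theorem 1 from one regularity statement, Theorem 2, whose proof takes about a page.
2. We obtain expansions of every order $n\le r$ (Corollary 3). Higher orders are the first open direction listed in [2, Section 6].
3. We show that passing to the score, the log-Hessian or the scale derivative costs no smoothness (Corollary 3). In [2] it costs one or two derivatives.

**The idea and its sources.** The proof in [2] expands the integrand around the Gaussian of the tangent cone, on a region where the perturbation of the exponent is small. This requires a second cutoff at radius $\sigma^{-1/4}$, three tail integrals, and a calculus of four function classes to track the remainders. We prove that the integral itself is $C^r$ at $\sigma=0$, and expand only afterwards. None of those devices is then needed. Since being $C^r$ is a local property, one fixed cutoff also replaces the moving cutoff and the uniform chart estimates of [2].

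The ingredients are classical. Encoding heat asymptotics as smoothness in $\sqrt t$ after rescaling is the viewpoint of Melrose [8, Chapter 7] and Grieser [5]. Taylor's formula in the bandwidth, under a Gaussian majorant, is used for closed manifolds in [7, Appendix A]. Formula (9) below is Hadamard's lemma. That formula and a bound like (10) also occur in [2], where they serve to estimate one of the tails. Our observation is that this bound holds through $\sigma=0$ and then yields the whole theorem. The final chain-rule computation is the same as in [2]. No result of [2] is used.

## 2. Statements

Let $0\le c\le m$, $r\ge1$ and $\mathbb H=\mathbb R^{m-c}\times[0,\infty)^c$. As in [2], a function on a relatively open subset of a quadrant is called $C^s$ if, near each point, it extends to a $C^s$ function on a Euclidean open set. The hypotheses are those of [2].

* **(H1)** $q=\rho\,d\mathrm{vol}_M$ is a probability measure.
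* **(H2)** $\Omega\subset\mathbb R^{m-c}$ is open. The map $\Phi:\Omega\times[0,\varepsilon)^c\to M$ is $C^{r+1}$, has rank $m$, and is a homeomorphism onto a relatively open subset of $M$. The map $\varphi(\theta)=\Phi(\theta,0)$ parametrizes an open piece of a codimension-$c$ stratum $\mathcal S$ over a contractible open set $\Theta\Subset\Omega$.
* **(H3)** $\rho\circ\Phi$ is $C^r$.
* **(H4)** $\rho\circ\varphi>0$ on a given compact set $K\subset\Theta$.

In the chart $\Phi$, the measure $q$ has the $C^r$ density

$$
w=(\rho\circ\Phi)\sqrt{\det(D\Phi^\top D\Phi)}.
$$

### The boundary layer

Let $E(\theta)=[\mathbf C\ \mathbf N]$ be a $C^r$ field of $d\times(c+k)$ matrices on $\Theta$ with orthonormal columns. At $x=\varphi(\theta)$, the block $\mathbf C$ spans $T_xM\cap(T_x\mathcal S)^\perp$ and the block $\mathbf N$ spans $(T_xM)^\perp$.

The equation $y=\varphi(\theta)+E(\theta)\nu$ defines $C^r$ tubular coordinates $(\theta(y),\nu(y))$ near $\varphi(K)$. The point $\pi(y)=\varphi(\theta(y))$ is the point of $\mathcal S$ nearest to $y$. The appendix justifies these standard facts.

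Fix $A>0$. Take $\sigma_0>0$ so small that these coordinates are valid for $\theta\in K$ and $|\nu|\le A\sigma_0$. The boundary layer consists of the pairs $(y,\sigma)$ with $\pi(y)\in\varphi(K)$, $|y-\pi(y)|\le A\sigma$ and $0<\sigma\le\sigma_0$. Equivalently,

$$
y=\varphi(\theta)+\sigma E(\theta)a,\qquad |a|\le A,\quad\theta\in K,\quad 0<\sigma\le\sigma_0. \tag{1}
$$

We write $\mathcal R_s$ for any function of $(a,\theta,\sigma)$ that is $C^s$ on a neighbourhood, in $\{\sigma\ge0\}$, of the compact set $\{|a|\le A\}\times K\times[0,\sigma_0]$. All its mixed derivatives of order at most $s$ are bounded on the layer. This is the remainder estimate asserted in [2].

### The coefficients

For $b\in\mathbb R^d$ and $\theta\in\Omega$, with $w$ and all derivatives evaluated at $u=(\theta,0)$, set

$$
F_0(b,\theta)=\int_{\mathbb H}w\,g(b-D\Phi\,\zeta)\,d\zeta, \tag{2}
$$

$$
F_1(b,\theta)=\int_{\mathbb H}\Big(Dw\,\zeta+\frac w2\big\langle b-D\Phi\,\zeta,\;D^2\Phi[\zeta,\zeta]\big\rangle\Big)\,g(b-D\Phi\,\zeta)\,d\zeta. \tag{3}
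$$

Define

$$
\mathsf C_j(a,\theta)=F_j(E(\theta)a,\theta),\qquad \mathsf L_0=\log\mathsf C_0,\qquad \mathsf L_1=\mathsf C_1/\mathsf C_0.
$$

These are the coefficients of [2], where the same norms and inner products are written in an adapted orthonormal frame. Explicitly, with $b=E(\theta)a$, the quantities used there are

$$
\Psi=\tfrac12|b-D\Phi\,\zeta|^2,\qquad \Lambda_x=\langle D\Phi\,\zeta-b,\;D^2\Phi[\zeta,\zeta]\rangle,
$$

$$
\mathcal A_x(\xi)=w(u+\xi),\qquad \rho(x)|\det\mathbf L(x)|=w(u).
$$

Let $J_\nu=D_y\nu$ and $J_\theta=D_y\theta$. For a function $U(a,\theta,\sigma)$, define the following operators. Subscripts on $U$ denote derivatives, and the $y$-derivatives of $\nu$ and $\theta$ are evaluated at the point (1).

$$
\begin{aligned}
\mathcal G_0U&=J_\nu^\top\nabla_aU,\qquad \mathcal G_1U=J_\theta^\top\nabla_\theta U,\qquad \mathcal H_0U=J_\nu^\top U_{aa}J_\nu,\\
\mathcal H_1U&=J_\theta^\top U_{\theta a}J_\nu+J_\nu^\top U_{a\theta}J_\theta+\textstyle\sum_iU_{a_i}\nabla_y^2\nu_i,\\
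\mathcal H_2U&=J_\theta^\top U_{\theta\theta}J_\theta+\textstyle\sum_iU_{\theta_i}\nabla_y^2\theta_i.
\end{aligned}
$$

The remaining coefficients of [2] are

$$
\begin{aligned}
\mathsf S_0&=\mathcal G_0\mathsf L_0, & \mathsf S_1&=\mathcal G_0\mathsf L_1+\mathcal G_1\mathsf L_0,\\
\mathsf H_0&=\mathcal H_0\mathsf L_0, & \mathsf H_1&=\mathcal H_0\mathsf L_1+\mathcal H_1\mathsf L_0,\\
\dot{\mathsf S}_0&=-\mathsf S_0-(a\cdot\nabla_a)\mathsf S_0,\qquad & \dot{\mathsf S}_1&=\partial_\sigma\mathsf S_0-(a\cdot\nabla_a)\mathsf S_1.
\end{aligned}
$$

**Theorem 1 (Brosse–Dalalyan).** *Assume (H1)–(H4) and let $n\in\{1,2\}$. On the layer (1),*

$$
\begin{aligned}
\text{(a)}&& (2\pi)^{d/2}\sigma^kp_\sigma(y)&=\textstyle\sum_{j<n}\sigma^j\mathsf C_j+\sigma^n\mathcal R_{r-n},\\
\text{(b)}&& \log p_\sigma(y)+k\log\sigma+\tfrac d2\log(2\pi)&=\textstyle\sum_{j<n}\sigma^j\mathsf L_j+\sigma^n\mathcal R_{r-n},\\
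\text{(c)}&& \sigma\,\nabla\log p_\sigma(y)&=\textstyle\sum_{j<n}\sigma^j\mathsf S_j+\sigma^n\mathcal R_{r-n-1},\\
\text{(d)}&& \sigma^2\,\nabla^2\log p_\sigma(y)&=\textstyle\sum_{j<n}\sigma^j\mathsf H_j+\sigma^n\mathcal R_{r-n-2},\\
\text{(e)}&& \sigma^2\,(\partial_\sigma\nabla\log p_\sigma)(y)&=\textstyle\sum_{j<n}\sigma^j\dot{\mathsf S}_j+\sigma^n\mathcal R_{r-n-2}.
\end{aligned}
$$

*Each line holds whenever the index $s$ of its remainder $\mathcal R_s$ is nonnegative. The coefficients in that line are then of type $\mathcal R_{s+1}$.*

We deduce this from the following statement, which needs no frames, tubular coordinates or positivity.

**Theorem 2.** *Assume (H1)–(H3). The function*

$$
F(b,\theta,\sigma)=(2\pi)^{d/2}\sigma^k\,p_\sigma(\varphi(\theta)+\sigma b)
$$

*extends to a $C^r$ function on $\mathbb R^d\times\Omega\times[0,\infty)$. Every derivative $\partial_b^\alpha F$ exists and is $C^r$ there. At $\sigma=0$ we have $F=F_0$ and $\partial_\sigma F=F_1$.*

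## 3. Proof of Theorem 2

For $\sigma>0$ and $x=\varphi(\theta)$,

$$
F=\sigma^{-m}\int g(b-V)\,q(dz),\qquad V=\frac{z-x}{\sigma}. \tag{4}
$$

Every derivative of $g$ is a polynomial times $g$. Also $g(b-V)\le e^{|b||V|-|V|^2/2}$. Hence, for any polynomial $P$ and for $b$ in a bounded set,

$$
|P(b,V)|\,g(b-V)\le Ce^{-|V|^2/4}\qquad\text{for all }V\in\mathbb R^d. \tag{5}
$$

Fix $\theta_0\in\Omega$, and put $u_0=(\theta_0,0)$ and $x_0=\Phi(u_0)$. It suffices to extend $F$ to all real $\sigma$ for $\theta$ near $\theta_0$. By continuity, such local extensions agree at $\sigma=0$.

**Step 1: split the measure.** Choose $\lambda>0$ with $|D\Phi(u_0)\zeta|\ge2\lambda|\zeta|$ for all $\zeta\in\mathbb R^m$. Choose an open ball $B\subset\mathbb R^m$ centred at $u_0$, so small that:

* $B\cap\mathbb H$ lies in the domain of the chart;
* $\Phi$ and $w$ extend to $B$ with bounded continuous derivatives up to orders $r+1$ and $r$, respectively;
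* on $B$,

$$
\|D\Phi-D\Phi(u_0)\|\le\lambda. \tag{6}
$$

Take $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ near $u_0$. Put $h=\chi w\in C_c^r(\mathbb R^m)$. Let $q^{\rm near}$ be the image under $\Phi$ of the measure with density $h$ on $B\cap\mathbb H$, and let $q^{\rm far}=q-q^{\rm near}$.

Then $0\le q^{\rm far}\le q$. The chart maps neighbourhoods of $u_0$ in $\mathbb H$ onto neighbourhoods of $x_0$ in $M$, so $q^{\rm far}$ vanishes on some ball $\{|z-x_0|<2\delta\}$. Split (4) accordingly as $F=F^{\rm near}+F^{\rm far}$.

**Step 2: the far part vanishes to infinite order.** Regard $x$ as a free variable with $|x-x_0|<\delta$. Then $|V|\ge\delta/\sigma$ for $q^{\rm far}$-almost every $z$.

We have $\partial_\sigma V=-V/\sigma$ and $D_xV=-I/\sigma$. So each derivative of $\sigma^{-m}g(b-V)$ in $(b,x,\sigma)$ is $g(b-V)$ times a polynomial in $b$, $V$ and $1/\sigma$. By (5), for bounded $b$ and $\sigma$, it is

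$$
O\big(\sigma^{-N}e^{-\delta^2/(4\sigma^2)}\big) \tag{7}
$$

for some $N$, uniformly in $x$ and $z$.

Since $q^{\rm far}$ is finite, $F^{\rm far}$ is smooth in $(b,x,\sigma)$ for $\sigma>0$, and all its derivatives tend to zero locally uniformly as $\sigma\downarrow0$. Its extension by zero to $\sigma\le0$ is therefore $C^\infty$. Substituting $x=\varphi(\theta)$ gives a function with the required regularity.

**Step 3: the near part is $C^r$ across $\sigma=0$.** Let $u=(\theta,0)\in B$, and substitute $z=\Phi(u+\sigma\zeta)$ in (4). Since $u+\sigma\mathbb H=\mathbb H$ for $\sigma>0$, the domain of integration does not depend on the parameters:

$$
F^{\rm near}=\int_{\mathbb H}\kappa\,d\zeta,\qquad \kappa=h(u+\sigma\zeta)\,g(b-V). \tag{8}
$$

Here

$$
V=\frac{\Phi(u+\sigma\zeta)-\Phi(u)}{\sigma}=\int_0^1D\Phi(u+t\sigma\zeta)\,\zeta\,dt. \tag{9}
$$

As $B$ is convex, the last integral is defined and $C^r$ wherever $u+\sigma\zeta\in B$, *including when $\sigma\le0$*. Set $\kappa=0$ where $u+\sigma\zeta\notin B$. Because $h$ has compact support in $B$, the function $\kappa$ and all its $b$-derivatives are $C^r$ in

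$$
(\zeta,b,u,\sigma)\in\mathbb R^m\times\mathbb R^d\times B\times\mathbb R.
$$

Two estimates hold wherever $V$ is defined.

* By (6) and (9), $|V-D\Phi(u_0)\zeta|\le\lambda|\zeta|$. Hence $|V|\ge\lambda|\zeta|$.
* The derivatives of $V$ and of $h(u+\sigma\zeta)$ in $(u,\sigma)$, of order at most $r$, are $O((1+|\zeta|)^{r+1})$. Indeed, each differentiation falls on $D\Phi$ or $h$ and produces at most one more factor of $\zeta$.

The chain rule and (5) now give, for every $\alpha$, every $|\beta|\le r$ and bounded $b$,

$$
\big|\partial_b^\alpha\partial_{(u,\sigma)}^\beta\kappa\big|\le C(1+|\zeta|)^Ne^{-\lambda^2|\zeta|^2/4}. \tag{10}
$$

The constants $C$ and $N$ do not depend on $\zeta\in\mathbb R^m$, $u\in B$ or $\sigma\in\mathbb R$. The right side is integrable in $\zeta$. By dominated convergence, we may differentiate (8) under the integral sign, and the resulting derivatives are continuous. Thus (8) extends $F^{\rm near}$ to all real $\sigma$, and every $\partial_b^\alpha F^{\rm near}$ is $C^r$.

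**Step 4: evaluate at $\sigma=0$.** The far part contributes nothing. At $u=u_0$ and $\sigma=0$, we have $h=w$ and $Dh=Dw$, and (9) gives

$$
V=D\Phi\,\zeta,\qquad \partial_\sigma V=\tfrac12D^2\Phi[\zeta,\zeta].
$$

Moreover, $\partial_\sigma g(b-V)=\langle b-V,\partial_\sigma V\rangle\,g(b-V)$. So $\kappa$ and $\partial_\sigma\kappa$ are the integrands of (2) and (3). Since $\theta_0$ was arbitrary, the theorem follows. ∎

## 4. Proof of Theorem 1

We use Taylor's formula in the following form. If $U(\cdot,\sigma)$ is jointly $C^s$ for $\sigma\ge0$ and $1\le n\le s$, then

$$
U(\cdot,\sigma)=\sum_{j<n}\frac{\sigma^j}{j!}\,\partial_\sigma^jU(\cdot,0)+\sigma^n\int_0^1\frac{(1-t)^{n-1}}{(n-1)!}\,(\partial_\sigma^nU)(\cdot,t\sigma)\,dt. \tag{11}
$$

The $j$-th coefficient is $C^{s-j}$, and the integral is jointly $C^{s-n}$.

**Density and logarithm.** The set $\Theta_+=\{\theta\in\Theta:\rho(\varphi(\theta))>0\}$ is open and contains $K$. By Theorem 2, the function

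$$
f(a,\theta,\sigma)=F(E(\theta)a,\theta,\sigma)
$$

is $C^r$ on $\mathbb R^{c+k}\times\Theta_+\times[0,\infty)$. It is positive there, by (4) when $\sigma>0$ and by (2) when $\sigma=0$. So $\ell=\log f$ is also $C^r$. At $\sigma=0$,

$$
f=\mathsf C_0,\qquad\partial_\sigma f=\mathsf C_1,\qquad\ell=\mathsf L_0,\qquad\partial_\sigma\ell=\mathsf L_1.
$$

Formula (11) for $f$ is (a), and formula (11) for $\ell$ is (b).

**Score and log-Hessian.** Up to a function of $\sigma$ alone, $\log p_\sigma(y)$ equals $\ell(\nu(y)/\sigma,\theta(y),\sigma)$. The chain rule gives

$$
\sigma\nabla\log p_\sigma=(\mathcal G_0+\sigma\mathcal G_1)\ell,\qquad
\sigma^2\nabla^2\log p_\sigma=(\mathcal H_0+\sigma\mathcal H_1+\sigma^2\mathcal H_2)\ell,
$$

the second identity for $r\ge2$. The $\mathcal G_i$ are first-order operators with coefficients of type $\mathcal R_{r-1}$. The $\mathcal H_i$ are second-order operators with coefficients of type $\mathcal R_{r-2}$. All of them commute with multiplication by $\sigma$.

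Insert the expansion (b) of $\ell$. The terms with an explicit factor $\sigma^j$, $j<n$, are $\sigma^j\mathsf S_j$ and $\sigma^j\mathsf H_j$, by definition. Every other term contains the factor $\sigma^n$. Relative to (b), the coefficients and the remainder lose at most one derivative in the first identity and at most two in the second. This proves (c) and (d).

**Scale derivative.** Let $X(a,\theta,\sigma)$ be the left side of (c), so that

$$
\nabla\log p_\sigma(y)=\sigma^{-1}X(\nu(y)/\sigma,\theta(y),\sigma).
$$

Differentiating at fixed $y$ gives

$$
\sigma^2\partial_\sigma\nabla\log p_\sigma=(\sigma\partial_\sigma-1-a\cdot\nabla_a)X.
$$

This operator sends $\sigma^jU$ to $\sigma^j(j-1-a\cdot\nabla_a)U+\sigma^{j+1}\partial_\sigma U$. Applied term by term to (c), it produces the coefficients $\dot{\mathsf S}_j$ and costs at most one more derivative. This proves (e). ∎

## 5. All orders, with no loss of derivatives

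The losses in (c)–(e) can be avoided by working in the variable $b$, in which $F$ is infinitely differentiable. Let $G=\log F$ on $\mathbb R^d\times\Theta_+\times[0,\infty)$. For $j\le r$, put

$$
F_j=\frac1{j!}\partial_\sigma^jF\big|_{\sigma=0},\qquad G_j=\frac1{j!}\partial_\sigma^jG\big|_{\sigma=0}.
$$

These coefficients are explicit and do not depend on $\sigma$. By (8) and (9), $F_j=\int_{\mathbb H}\kappa_j\,d\zeta$ at $u=(\theta,0)$, where $\kappa_j(\zeta,b,u)$ is the Taylor coefficient of $\sigma^j$ in

$$
\Big(\sum_{i=0}^{j}\frac{\sigma^i}{i!}D^iw(u)[\zeta^{\otimes i}]\Big)\;
g\Big(b-\sum_{i=0}^{j}\frac{\sigma^i}{(i+1)!}D^{i+1}\Phi(u)[\zeta^{\otimes(i+1)}]\Big).
$$

The $G_j$ are the Taylor coefficients of $\log\sum_{i\le r}\sigma^iF_i$. For example, $G_0=\log F_0$ and $G_1=F_1/F_0$.

**Corollary 3.** *Assume (H1)–(H4). Let $1\le n\le r$, and let $\alpha\ne0$ be any multi-index. At $y=\varphi(\theta)+\sigma b$,*

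$$
\begin{aligned}
F&=\textstyle\sum_{j<n}\sigma^jF_j+\sigma^nR,\\
G&=\textstyle\sum_{j<n}\sigma^jG_j+\sigma^nR,\\
\sigma^{|\alpha|}\partial_y^\alpha\log p_\sigma(y)&=\textstyle\sum_{j<n}\sigma^j\partial_b^\alpha G_j+\sigma^nR,\\
\sigma^2(\partial_\sigma\nabla\log p_\sigma)(y)&=\textstyle\sum_{j<n}\sigma^j(j-1-b\cdot\nabla_b)\nabla_bG_j+\sigma^nR.
\end{aligned}
$$

*In each line, $R$ denotes a $C^{r-n}$ function on $\mathbb R^d\times\Theta_+\times[0,\infty)$. On substituting $b=E(\theta)a$, each $R$ becomes a remainder of type $\mathcal R_{r-n}$.*

*Proof.* The left side of the third line is $\partial_b^\alpha G$. This is a polynomial in $1/F$ and the $b$-derivatives of $F$, so it is $C^r$ by Theorem 2. Formula (11) gives the first three lines.

For the last line, hold $y$ and $\theta$ fixed, so that $b=(y-\varphi(\theta))/\sigma$. Differentiating $\nabla\log p_\sigma=\sigma^{-1}\nabla_bG$ shows that the left side equals

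$$
\sigma\,\partial_\sigma\nabla_bG-(1+b\cdot\nabla_b)\nabla_bG.
$$

Expand the $C^r$ function $(1+b\cdot\nabla_b)\nabla_bG$ to $n$ terms. Expand the $C^{r-1}$ function $\partial_\sigma\nabla_bG$ to $n-1$ terms, leaving it unchanged if $n=1$. Both remainders are $C^{r-n}$. ∎

In particular, $r\ge2$ suffices for two-term expansions of all five quantities in Theorem 1.

**Sharpness.** The index $r-n$ in the density expansion cannot be increased. Take $M=[0,1]\subset\mathbb R$, the stratum $\{0\}$, and $\rho(z)$ proportional to $1+z^{r+1/2}$. At $b=0$, the function $F$ is a constant multiple of

$$
\int_0^{1/\sigma}\big(1+(\sigma\zeta)^{r+1/2}\big)e^{-\zeta^2/2}\,d\zeta=c_0+c_1\sigma^{r+1/2}+e(\sigma).
$$

Here $c_1>0$, and $e$ is smooth and vanishes to infinite order at $0$. The $n$-term remainder is $c_1\sigma^{r-n+1/2}+\sigma^{-n}e(\sigma)$, whose derivative of order $r-n+1$ is unbounded.

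## Appendix: the coordinates used to state Theorem 1

**Frames.** Apply Gram–Schmidt to the columns of $D\Phi(\theta,0)$. The result is a $C^r$ orthonormal frame of $T_xM$ whose first $m-c$ vectors span $T_x\mathcal S$. Its last $c$ vectors form $\mathbf C$.

The spaces $(T_xM)^\perp$ form a $C^r$ vector bundle over $\Theta$. A $C^r$ vector bundle over a contractible open subset of Euclidean space has a global $C^r$ frame [6, Chapter 4]. Orthonormalizing such a frame gives $\mathbf N$. The proofs above apply to every choice of $E=[\mathbf C\ \mathbf N]$.

**Tubular coordinates.** The $C^r$ map $Y(\theta,\nu)=\varphi(\theta)+E(\theta)\nu$ has invertible differential $[D\varphi\ E]$ along $K\times\{0\}$, so it is a local diffeomorphism near that set. It is also injective on some neighbourhood of that set. Otherwise, by compactness, there would be pairs of distinct points with equal images converging to points of $K\times\{0\}$. The two limits would coincide because $\varphi$ is injective, contradicting local injectivity. Thus $Y$ is a $C^r$ diffeomorphism on an open set $W\supset K\times\{0\}$.

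Choose a compact neighbourhood $K'\subset\Theta$ of $K$ and a number $\eta>0$ such that $K'\times\{|\nu|<\eta\}\subset W$. Shrink $\eta$ so that every point of $\mathcal S$ within $2\eta$ of $\varphi(K)$ lies in $\varphi(K')$.

Suppose $\operatorname{dist}(y,\varphi(K))<\eta$. Then the distance from $y$ to $\mathcal S$ is attained, and only at points $\varphi(\theta)$ with $\theta\in K'$. At any such point, $y-\varphi(\theta)$ is normal to $\mathcal S$, so $y=Y(\theta,\nu)$ with $|\nu|<\eta$. Since $Y$ is injective on $W$, the nearest point is unique and equals $\varphi(\theta(y))$. Any $\sigma_0<\eta/A$ therefore works in (1).
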